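\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Quad}{Quad}
\DeclareMathOperator{\coker}{coker}
\def\P{\mathbb{P}}
\def\L{\mathbb{L}}
\def\A{\mathbb{A}}
\def\Z{\mathbb{Z}}
\newcommand{\KVar}{K_0(\mathrm{Var}/k)}
\newcommand{\eps}{\varepsilon}

\title[Motivic classes of Fano schemes by projection]{Motivic classes of Fano schemes on intersections of two quadrics by linear projection}
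\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ji and Suzuki computed the class, in the Grothendieck ring of varieties, of the Fano scheme of lines on a smooth complete intersection $X$ of two quadrics. We give a short proof of their formulas by projecting from a maximal linear subspace of $X$, which reduces the problem to linear algebra with binary forms. The same argument applies to $r$-planes for every non-maximal $r$ and yields the identities conjectured by Belmans et al. It also recovers the formula of Ji and Suzuki for quadric fibrations over a curve.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $\neq 2$ and a smooth complete intersection $X\subset\P^N$ of two quadrics, and write $N=2g$ or $N=2g+1$. The pencil of quadrics through $X$ has $N+1$ singular members. When $N$ is odd, these are the branch points of a hyperelliptic curve $C\to\P^1$ of genus $g$.

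The Fano scheme $F_r(X)$ of $r$-planes on $X$ is nonempty exactly for $0\le r\le g-1$. The last one, $F_{g-1}(X)$, is finite for even $N$ and is the Jacobian of $C$ for odd $N$ \cite{Reid}. The cohomology of the others was found by Chen--Vilonen--Xue \cite{CVX17,CVX20}. Guided by their results, Belmans et al.\ predicted the class of $F_r(X)$ in the Grothendieck ring $\KVar$ for $r\le g-2$ \cite[Conjecture B and page 5]{BBF}. For odd $N$ it should be $\sum_i M_{g,r,i}[\Sym^iC]$, where the $M_{g,r,i}$ are explicit polynomials in $\L=[\A^1]$. For even $N$ it should be the polynomial in $\L$ whose coefficients are the even Betti numbers.

Ji and Suzuki recently established this for $r=0$ and $r=1$ \cite{JS26}. The purpose of this paper is to give a short and elementary proof of their theorems on lines.

\begin{thm}[{cf.\ \cite[Theorem 1.1]{JS26}}]\label{thm:odd}
Suppose that $N=2g+1$ with $g\ge3$. In $\KVar$ we have
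\begin{align*}
[F_1(X)]={}&[\Sym^2C]\,\L^{2g-4}+[C]\,\L^{g-2}\Bigl(\sum_{i=0}^{2g-3}\L^i-\L^{g-2}-\L^{g-1}\Bigr)\\
&+\Bigl(\sum_{i=0}^{2g-2}\L^i\Bigr)\Bigl(\sum_{i=0}^{g-2}\L^{2i}\Bigr)-(\L^{g-2}+\L^{g+2})\sum_{i=0}^{2g-6}\L^i\\
&-(\L^{g-1}+\L^g+\L^{g+1}+\L^{3g-7}+\L^{3g-6}+\L^{3g-5}).
\end{align*}
The polynomials multiplying $[\Sym^2C]$, $[C]$ and $1$ lie in $\Z_{\ge0}[\L]$, and they are the polynomials $M_{g,1,2}$, $M_{g,1,1}$ and $M_{g,1,0}$ of \cite[(4)]{BBF}.
\end{thm}

\begin{thm}[{cf.\ \cite[Theorem 1.2]{JS26}}]\label{thm:even}
Suppose that $N=2g$ with $g\ge3$. In $\KVar$ we have
\begin{align*}
[F_1(X)]={}&2g(g+2)\L^{2g-4}+(\L+1)\sum_{i=0}^{g-3}(i+1)(\L^{2i}+\L^{4g-9-2i})\\
&+(2g+1)(\L^{g-2}+\L^{2g-3})\sum_{i=0}^{g-3}\L^i.
\end{align*}
\end{thm}

In \cite{JS26} these identities are obtained in the quotient of $\KVar$ that identifies the source and target of a surjective radicial morphism. We do not need to pass to this quotient.

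Our argument takes the same form for linear subspaces of any dimension, so we give it in that generality. The two theorems above are the case $r=1$ of the following.

\begin{thm}\label{thm:all}
Let $0\le r\le g-2$ and put $a=g-r-1$.
\begin{enumerate}
\item\label{it:all-odd} If $N=2g+1$, then $[F_r(X)]\in\KVar$ is the coefficient of $z^{r+1}$ in
\[
\Phi_a(z)\sum_{i\ge0}[\Sym^iC]\,\L^{ai}z^i,\quad\text{where}\quad
\Phi_a(z)=\frac{1-\L^{2a+1}z^2}{\prod_{\nu=0}^{a-1}(1-\L^\nu z)\prod_{\nu=a+2}^{2a+1}(1-\L^\nu z)}.
\]
\item\label{it:all-even} If $N=2g$, then in $\KVar$ we have
\[
[F_r(X)]=\sum_{i=0}^{r+1}\binom{2g+1}{i}\binom{2g-r-1-i}{r+1-i}_{\L}\L^{ai}.
\]
\end{enumerate}
\end{thm}

The series $\Phi_a$ was found by Belmans, who showed that it generates the polynomials $M_{g,r,i}$ \cite[Appendix A]{JS26}. Combined with his identity, Theorem~\ref{thm:all} proves \cite[Conjecture B]{BBF} for all $r$ (Corollary~\ref{cor:conj}). This corollary is the only place where we use a result from \cite{JS26}.

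Ji and Suzuki also treat quadric fibrations over curves. That result is an ingredient of their proof. It plays no role in ours, but the same method proves it quickly. Write $O(m,l)$ for the class of the variety of all $m$-dimensional isotropic subspaces of a nondegenerate quadratic form in $l$ variables.

\begin{thm}[{\cite[Theorem 1.3]{JS26}}]\label{thm:relative}
Let $\mathcal Q\to S$ be a fibration in quadrics of dimension $n\ge1$ over a smooth connected curve. Suppose that all fibers have corank at most $1$ and that the discriminant is a reduced divisor, consisting of $\delta$ points. For even $n$, let $\widetilde S\to S$ be the discriminant double cover. If $g=\lfloor\frac{n+1}2\rfloor$ and $0\le r\le g$, then the relative Fano scheme has class
\[
[F_r(\mathcal Q/S)]=\begin{cases}
[S]\,O(r+1,2g+2)+([\widetilde S]-2[S])\,O(r,2g+1)\,\L^{g-r}&\text{if }n=2g,\\
[S]\,O(r+1,2g+1)+\delta\,O(r,2g)\,\L^{g-r}&\text{if }n=2g-1.
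\end{cases}
\]
\end{thm}

The proof of Theorems~\ref{thm:odd} and~\ref{thm:even} in \cite{JS26} starts from a general line on $X$. This line gives a birational map from $F_1(X)$ to the symmetric square of a hyperbolic reduction of the pencil \cite{JS25}. The authors analyze fifteen exceptional loci of the map and its inverse, and then argue by induction on $g$, using an auxiliary intersection of two quadrics in $\P^{N-6}$.

We start instead from a \emph{maximal} linear subspace $\Lambda\subset X$. The equations of $X$ are linear in the coordinates along $\Lambda$, so lifting a subspace through the projection from $\Lambda$ amounts to solving a system of linear equations. The main observation (Lemma~\ref{lem:coker}) is that the cokernel of this system is a space of binary forms modulo a single form $h$. Let $f$ be the discriminant of the pencil. The system is then solvable exactly when $h$ divides $f$ (for even $N$) or $f-w^2$ (for odd $N$, where $w$ records one further coordinate). The first condition selects a set of singular quadrics, and the second describes a divisor on $C$. As a result, $F_r(X)$ is a disjoint union of affine space fibrations over products of two simple varieties (Proposition~\ref{prop:strata}).

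Several ingredients come from earlier work. Projection of $X$ from a linear subspace is classical, and Hassett--Tschinkel \cite{HT} describe how $C$ appears when the center is maximal. For even $N$, Araujo--Casagrande \cite{AC} attach to each maximal subspace a birational model of $F_{g-2}(X)$ governed by a rational normal curve. Pencils with a distinguished maximal subspace are familiar in the arithmetic of hyperelliptic curves \cite{BG,Wang}, and the pairs $(h,w)$ are Mumford's coordinates for divisors \cite[Chapter IIIa]{Mumford}. The other factor in our strata is an open subset of a Kronecker quiver Grassmannian. The Euler characteristics, point counts and cell decompositions of these Grassmannians are due to Caldero--Zelevinsky \cite{CZ}, Sz\'ant\'o \cite{Szanto} and Cerulli Irelli--Esposito \cite{CE}, respectively; we include a direct proof of what we need. For $r=0$, the projection used for Theorem~\ref{thm:relative} is that of Kuznetsov--Shinder \cite[Section 2]{KS}.

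Other approaches determine $[F_r(X)]$ only after multiplication by a polynomial in $\L$. The factor is $\L$ for $r=0$ in \cite{BBF}, it is $\L^2$ for $r=1$ if one uses Shah's flip \cite{Shah}, and it is $1+\L$ for $r=g-2$ and odd $N$ in \cite{BGM}. Such factors cannot simply be cancelled; for instance, $\L$ is a zero divisor \cite{Borisov}. We know of no proof of Theorems~\ref{thm:odd} and~\ref{thm:even} besides that of \cite{JS26}, where the case of general $r$ is left open.

\subsection{Outline}
Section~\ref{sec:prelim} recalls a standard fact about $\KVar$ and gives equations for $X$. In Section~\ref{sec:projection} we stratify $F_r(X)$, and in Section~\ref{sec:classes} we find the classes of the bases of the strata. Theorems~\ref{thm:odd}--\ref{thm:all} follow in Section~\ref{sec:proofs}. Section~\ref{sec:relative}, which is independent of Sections~\ref{sec:projection}--\ref{sec:proofs}, proves Theorem~\ref{thm:relative}.

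\subsection*{Notation}
A variety is a separated $k$-scheme of finite type, and $K$ always denotes an arbitrary field extension of $k$. We write $R_n$ for the space of forms of degree $n$ in $s,t$, with coefficients in $k$ or $K$ according to context. Setting $(s,t)=(x,1)$ identifies $R_n$ with the polynomials in $x$ of degree at most $n$. The space of quadratic forms on a vector space $U$ is $\Quad(U)$.

\subsection*{AI disclosure}
This paper was written by an AI system. No step relies on a computer calculation.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Grothendieck ring}

\begin{lem}\label{lem:K0}
Let $Y\to Z$ be a morphism of varieties.
\begin{enumerate}
\item If, for all $K$, the reduced fiber over each $K$-point of $Z$ is isomorphic to $\A^n_K$, then $[Y]=\L^n[Z]$.
\item If $Y(K)\to Z(K)$ is bijective for all $K$, then $[Y]=[Z]$.
\end{enumerate}
\end{lem}

\begin{proof}
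In (2), the fiber over a $K$-point has exactly one point with values in each extension of $K$, including $K$ itself. Its reduction is therefore $\A^0_K$, so (2) follows from (1). For (1), by Noetherian induction it suffices to prove the equality over some nonempty open subset of $Z$. We may take $Z$ integral and $Y$ reduced. The generic fiber is then $\A^n_{k(Z)}$, and this isomorphism spreads out over a nonempty open set.
\end{proof}

We also use the generating function of the Gaussian binomial coefficients \cite[Theorem 3.3]{Andrews}:
\begin{equation}\label{eq:gauss}
\prod_{\nu=0}^{n}\frac1{1-\L^\nu z}=\sum_{j\ge0}\binom{n+j}{j}_{\L}z^j .
\end{equation}

\subsection{Equations for the pencil}\label{sec:equations}

Write $N=2g+\eps$ with $\eps\in\{0,1\}$. By \cite[Proposition 2.1]{Reid}, two quadrics in $\P^N$ meet in a smooth complete intersection if and only if the discriminant of their pencil has $N+1$ distinct zeros in $\P^1$, and in that case they can be diagonalized simultaneously. Hence these zeros determine $X$ up to projective equivalence. Choose the coordinate $x=s/t$ on $\P^1$ so that they are $\lambda_1,\dots,\lambda_{2g+1}\in k$, together with $\infty$ if $\eps=1$. Put
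\[
f=\prod_{\nu=1}^{2g+1}(s-\lambda_\nu t)\in R_{2g+1}.
\]
If $\eps=1$, then $C$ is the curve $y^2=f(x,1)$ completed by one point $\infty$.

On the dual space $R_g^\vee$ we use the coordinates $u_\alpha=\langle s^\alpha t^{g-\alpha},u\rangle$ for $0\le\alpha\le g$. For $q\in\Quad(R_g^\vee)$, let $\bar q\in R_{2g}$ be the result of substituting $s^\alpha t^{g-\alpha}$ for $u_\alpha$. The linear map
\[
\rho\colon\Quad(R_g^\vee)^{\oplus2}\to R_{2g+1},\qquad \rho(q,q')=t\bar q'-s\bar q,
\]
is surjective. Fix $q_0,q_1$ with $\rho(q_0,q_1)=f$. Let $V=R_{g-1}\oplus R_g^\vee\oplus k^\eps$, and write its vectors as $(v,u,y)$, with $y=0$ if $\eps=0$.

\begin{lem}\label{lem:model}
The variety $X$ is projectively equivalent to the zero locus in $\P(V)$ of
\[
Q_0=\langle tv,u\rangle+q_0(u),\qquad Q_1=\langle sv,u\rangle+q_1(u)-y^2 .
\]
\end{lem}

\begin{proof}
Write $v=\sum_{\alpha<g}v_\alpha s^\alpha t^{g-1-\alpha}$. For $x\in k$ and $\alpha<g$, put $u'_\alpha=u_{\alpha+1}-xu_\alpha$. Then
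\[
Q_1-xQ_0=\sum_{\alpha<g}v_\alpha u'_\alpha+(q_1-xq_0)(u)-y^2 .
\]
Where all $u'_\alpha$ vanish, we have $u_\alpha=x^\alpha u_0$ and so $(q_1-xq_0)(u)=f(x,1)u_0^2$. The remaining terms of $q_1-xq_0$ are multiples of the $u'_\alpha$, and we absorb them by adding linear forms in $u$ to the $v_\alpha$. Thus a change of coordinates of determinant $1$ turns $Q_1-xQ_0$ into $\sum v'_\alpha u'_\alpha+f(x,1)u_0^2-y^2$. The discriminant of $tQ_1-sQ_0$, a form of degree $N+1$, is therefore a nonzero multiple of $t^\eps f$. It has the required zeros.
\end{proof}

From now on $X=\{Q_0=Q_1=0\}$. It contains the $(g-1)$-plane $\Lambda=\P(R_{g-1})$.

\section{Geometry of the projection from a maximal linear subspace}\label{sec:projection}

In this section we stratify $F_r(X)$ using the map $(v,u,y)\mapsto u$. This is the projection from $\Lambda$, followed when $N$ is odd by forgetting $y$. For a subspace $U\subset R_g^\vee$ over $K$, define the linear map
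\[
\mu_U\colon\Hom(U,R_{g-1})\to\Quad(U)^{\oplus2},\qquad
\mu_U(\varphi)=\bigl(\langle t\varphi(u),u\rangle,\ \langle s\varphi(u),u\rangle\bigr).
\]

\begin{lem}\label{lem:coker}
Let $U\subsetneq R_g^\vee$, let $A\subset R_g$ be its annihilator, and let $h\in R_i$ be the greatest common divisor of the forms in $A$. Then $\rho$ induces an isomorphism
\[
\coker\mu_U\cong R_{2g+1}/hR_{2g+1-i}.
\]
In particular, $\coker\mu_U$ has dimension $i$.
\end{lem}

\begin{proof}
First consider the whole space $R_g^\vee$ in place of $U$. The image of $\mu_{R_g^\vee}$ is spanned by the pairs $(u_\alpha u_\beta,\,u_{\alpha+1}u_\beta)$ with $\alpha<g$, and these lie in $\ker\rho$. Modulo the image, every $(u_\alpha u_\beta,0)$ other than $(u_g^2,0)$ is congruent to a pair with first entry $0$. Moreover,
\[
(0,u_{\alpha+1}u_\beta)\equiv-(u_\alpha u_\beta,0)\equiv(0,u_\alpha u_{\beta+1})\qquad(\alpha,\beta<g),
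\]
so the class of $(0,u_\alpha u_\beta)$ depends only on $\alpha+\beta$. The cokernel thus has dimension at most $1+(2g+1)=\dim R_{2g+1}$. Since $\rho$ is surjective, the image of $\mu_{R_g^\vee}$ equals $\ker\rho$.

Every linear map on $U$ extends to $R_g^\vee$, so the image of $\mu_U$ is the restriction of $\ker\rho$ to $U$. The quadratic forms vanishing on $U$ are spanned by the products of an element of $A$ with a linear form. Hence $\rho$ maps the pairs vanishing on $U$ onto the span $AR_{g+1}$, and $\coker\mu_U\cong R_{2g+1}/AR_{g+1}$.

Write $A=hA'$ with $A'\subset R_n$ and $n=g-i$. It remains to show that $A'R_{g+1}=R_{n+g+1}$. This is clear if $n=0$. Otherwise, since $K$ is infinite and $A'$ has no common factor, $A'$ contains two coprime forms $p,p'$. The map $R_{g+1}^{\oplus2}\to R_{n+g+1}$ given by $(p,p')$ has kernel $(p',-p)R_{g+1-n}$. Its rank is therefore $2(g+2)-(g+2-n)=\dim R_{n+g+1}$.
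\end{proof}

Fix $0\le r\le g-2$ and put $a=g-r-1\ge1$. The strata will be fibered over products of the following varieties.

\begin{defn}\label{defn:DG}
Let $i,j,d\ge0$.
\begin{enumerate}
\item $D_i$ is the variety of pairs $(h,w)$ of polynomials in $x$ such that
\[
h\text{ is monic of degree }i,\qquad \deg w<i,\qquad h\mid f(x,1)-w^2,
\]
where we require $w=0$ if $\eps=0$. We also regard $h$ as an element of $R_i$.
\item Put $n=a+j+d$. Then $G_{j,d}$ is the variety of pairs of subspaces $B\subset R_{n-1}$ and $A\subset R_n$ such that
\[
\dim B=j,\qquad\dim R_n/A=d,\qquad sB+tB\subset A.
\]
The open subset where the forms in $A$ have no common factor is denoted by $G^\circ_{j,d}$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:strata}
In $\KVar$ we have
\[
[F_r(X)]=\sum_{i+j+d=r+1}[D_i]\,[G^\circ_{j,d}]\,\L^{ai+(a-1+\eps)d}.
\]
\end{prop}

\begin{proof}
\emph{The equations.} A $K$-point of $F_r(X)$ is a subspace $W\subset V_K$ of dimension $r+1$ on which $Q_0$ and $Q_1$ vanish. Let $B$ and $U$ be the kernel and the image of the projection $W\to R_g^\vee$. On $B$ we have $Q_1=-y^2$, so $B\subset R_{g-1}$. Therefore
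\begin{equation}\label{eq:graph}
W=\{(v,u,\eta(u)) : u\in U,\ v\bmod B=\varphi(u)\}
\end{equation}
for unique linear maps $\varphi\colon U\to R_{g-1}/B$ and $\eta\colon U\to K^\eps$.

Conversely, take any $(B,U,\varphi,\eta)$ with $\dim B+\dim U=r+1$, and define $W$ by \eqref{eq:graph}. Let $A\subset R_g$ be the annihilator of $U$, which is nonzero. Lift $\varphi$ to $R_{g-1}$ and evaluate $Q_0,Q_1$ at $(b+\varphi(u),u,\eta(u))$ for $b\in B$ and $u\in U$. We find that they vanish on $W$ if and only if
\begin{gather}
sB+tB\subset A,\label{eq:cond1}\\
\mu_U(\varphi)=(-q_0|_U,\ \eta^2-q_1|_U).\label{eq:cond2}
\end{gather}
When \eqref{eq:cond1} holds, $\mu_U$ vanishes on $\Hom(U,B)$. We then regard it as a map on $\Hom(U,R_{g-1}/B)$, with the same image.

\emph{Solvability.} Suppose that \eqref{eq:cond1} holds. Let $h\in R_i$ be the greatest common divisor of $A$, and view $\eta$ as an element of $U^\vee=R_g/A$ (zero if $\eps=0$). By Lemma~\ref{lem:coker}, equation \eqref{eq:cond2} has a solution $\varphi$ if and only if
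\begin{equation}\label{eq:div}
h\mid f-t\eta^2 .
\end{equation}
Since $t\nmid f$, this forces $t\nmid h$, so we can scale $h$ to be a monic polynomial of degree $i$ in $x$. If $w$ is the remainder of $\eta(x,1)$ modulo $h$, then \eqref{eq:div} says that $(h,w)\in D_i(K)$. By \eqref{eq:cond1}, $h$ also divides every element of $B$. Hence $(B,A)=(hB',hA')$ for a unique $(B',A')\in G^\circ_{j,d}(K)$, where $j=\dim B$ and $d=\dim U-i$. Here $i+j+d=r+1$, so that $g-i=a+j+d$ as Definition~\ref{defn:DG} requires.

\emph{The strata.} Over $D_i\times G^\circ_{j,d}$, the spaces $B=hB'$, $A=hA'$ and $U=A^\perp$ form vector bundles. In the vector bundle of pairs $(\varphi,\eta)$, let $Y_{i,j,d}$ be the closed subscheme where $\eta$ has remainder $w$ and \eqref{eq:cond2} holds. Formula \eqref{eq:graph} defines a morphism
\[
\coprod_{i+j+d=r+1}Y_{i,j,d}\longrightarrow F_r(X),
\]
and we have shown that it is bijective on $K$-points.

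Consider the fiber of $Y_{i,j,d}$ over a $K$-point of $D_i\times G^\circ_{j,d}$. The $\eta$ with remainder $w$ form an affine space of dimension $\eps d$; for $\eps=1$ it is a coset of $hR_{g-i}/A$. Condition \eqref{eq:div} holds identically on this space, so the right side of \eqref{eq:cond2} is a polynomial function of $\eta$ with values in the image of $\mu_U$. A linear section of $\mu_U$ over its image therefore identifies the fiber with $\A^{\eps d}_K\times\ker\mu_U$. Put $l=\dim U=i+d$, so that $g-j=a+l$. By Lemma~\ref{lem:coker}, the kernel of $\mu_U$ on $\Hom(U,R_{g-1}/B)$ has dimension
\[
l(g-j)-l(l+1)+i=(a-1)l+i=ai+(a-1)d .
\]
The proposition now follows from Lemma~\ref{lem:K0}.
\end{proof}

\begin{exmp}
For $N=4$ and $r=0$, we are projecting a quartic del Pezzo surface from a line $\Lambda$. The stratum $j=1$ is $\Lambda$. The stratum $d=1$ is the complement of a conic in $\P^2$. The stratum $i=1$ consists of the five lines meeting $\Lambda$, each with its point on $\Lambda$ removed.
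\end{exmp}

\section{The classes of \texorpdfstring{$D_i$ and $G^\circ_{j,d}$}{the bases of the strata}}\label{sec:classes}

\begin{lem}\label{lem:D}
We have
\[
\sum_{i\ge0}[D_i]z^i=\begin{cases}(1+z)^{2g+1}&\text{if }\eps=0,\\
(1-z)(1-\L z^2)\sum_{n\ge0}[\Sym^nC]z^n&\text{if }\eps=1.\end{cases}
\]
\end{lem}

\begin{proof}
If $\eps=0$, a point of $D_i$ is a choice of $i$ of the $2g+1$ roots of $f$.

Let $\eps=1$, and write $f$ for $f(x,1)$. The variety $\Sym^nC$ represents relative effective divisors of degree $n$ on $C$ \cite[Theorem 3.13]{Milne}. An effective divisor on $C_K$ consists of a multiple of $\infty$ and an ideal of finite colength in $K[x,y]/(y^2-f)=K[x]\oplus K[x]y$.

A $K[x]$-submodule of finite colength has a unique basis $h_1,\ py-w_1$ with $h_1,p$ monic and $\deg w_1<\deg h_1$. If it is stable under multiplication by $y$, then comparing coefficients of $y$ shows that $h_1=ph$ and $w_1=pw$ for some $h,w$. The identities
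\[
yh=h(y-w)+wh,\qquad y(y-w)=-w(y-w)+(f-w^2)
\]
show that the submodule with basis $ph,\ p(y-w)$ is an ideal exactly when $h\mid f-w^2$. Its colength is $\deg h+2\deg p$.

Let $\A^e$ parametrize the monic polynomials $p$ of degree $e$. We conclude that the morphism
\[
\coprod_{i+2e\le n}D_i\times\A^e\to\Sym^nC,\qquad
(h,w,p)\mapsto\{h=y-w=0\}+\{p=0\}+(n-i-2e)\infty,
\]
is bijective on $K$-points. By Lemma~\ref{lem:K0}, $[\Sym^nC]=\sum_{i+2e\le n}[D_i]\L^e$, which is the assertion.
\end{proof}

\begin{lem}\label{lem:G}
We have
\begin{align}
\sum_{j,d\ge0}[G_{j,d}]z^j\zeta^d&=\prod_{\nu=0}^{a}\frac1{1-\L^\nu z}\prod_{\nu=0}^{a+1}\frac1{1-\L^\nu\zeta},\label{eq:G}\\
\sum_{j,d\ge0}[G^\circ_{j,d}]z^j\zeta^d&=\prod_{\nu=0}^{a}\frac1{1-\L^\nu z}\prod_{\nu=2}^{a+1}\frac1{1-\L^\nu\zeta}.\label{eq:Gcirc}
\end{align}
\end{lem}

Formula \eqref{eq:G} is the motivic form of the results of \cite{Szanto,CE}.

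\begin{proof}
The morphism $\coprod_{i\le d}\P(R_i)\times G^\circ_{j,d-i}\to G_{j,d}$ given by $(h,B,A)\mapsto(hB,hA)$ is bijective on $K$-points, as one sees by extracting the greatest common divisor. Since $\sum_i[\P^i]\zeta^i=(1-\zeta)^{-1}(1-\L\zeta)^{-1}$, formula \eqref{eq:Gcirc} follows from \eqref{eq:G}.

By \eqref{eq:gauss}, formula \eqref{eq:G} says that $[G_{j,d}]=\binom{a+j}{j}_\L\binom{a+1+d}{d}_\L$. Only the cases $j+d\le2$ are needed for lines, and these are immediate: $G_{j,0}\cong\Gr(j,a+j)$, $G_{0,d}\cong\Gr(d,a+1+d)$, and $(B,A)\mapsto B$ makes $G_{1,1}$ a $\P^a$-bundle over $\P^{a+1}$.

In general, view $B$ and $A$ as spaces of polynomials with $B+xB\subset A$. Stratify $G_{j,d}$ by the sets $I,J\subset\{0,\dots,n\}$ of degrees of nonzero elements of $B$ and $A$, respectively; that is, intersect it with products of Schubert cells. We have $I\cup(I+1)\subset J$ and $|J|-|I|=a+1$. Joining $p$ to $p+1$ for each $p\in I$ therefore divides $J$ into $a+1$ intervals $J_0<\dots<J_a$. Call the $d$ elements outside $J$ \emph{gaps}. Let $j_\nu=|J_\nu|-1$, and let $d_\nu$ be the number of gaps that precede exactly $\nu$ of the intervals. The pairs $(I,J)$ correspond bijectively to the pairs of sequences $(j_0,\dots,j_a)$ and $(d_0,\dots,d_{a+1})$ of nonnegative integers with sums $j$ and $d$.

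Fix $(I,J)$, and let $A_p\subset A$ and $B_p\subset B$ be the subspaces of polynomials of degree at most $p$. We choose these for $p=0,1,\dots,n$ in turn, subject to $B_p+xB_{p-1}\subset A_p$. Nothing changes at a gap. For $p\in J_\nu$ the choices are as follows.
\begin{itemize}
\item If $p$ is the first element of $J_\nu$, then $A_p$ is spanned by $A_{p-1}$ and any monic polynomial of degree $p$. The choices form an affine space of dimension $p-\dim A_{p-1}$, the number of gaps before $J_\nu$. Otherwise $A_p=A_{p-1}+xB_{p-1}$ is forced.
\item If $p$ is the last element of $J_\nu$, then $B_p=B_{p-1}$. Otherwise $B_p$ is spanned by $B_{p-1}$ and any monic element of $A_p$ of degree $p$. The choices form an affine space of dimension $\dim A_{p-1}-\dim B_{p-1}=\nu$.
\end{itemize}
Applying Lemma~\ref{lem:K0} at each step, we see that the stratum has class $\L^{\sum\nu j_\nu+\sum\nu d_\nu}$. Summing over all sequences gives \eqref{eq:G}.
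\end{proof}

\section{Proofs of the main theorems and corollaries}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Apply \eqref{eq:Gcirc} with $\zeta=\L^{a-1+\eps}z$. Proposition~\ref{prop:strata} then says that $[F_r(X)]$ is the coefficient of $z^{r+1}$ in
\[
\frac{\sum_{i\ge0}[D_i](\L^az)^i}{\prod_{\nu=0}^{a}(1-\L^\nu z)\prod_{\nu=a+1+\eps}^{2a+\eps}(1-\L^\nu z)}.
\]
If $\eps=1$, the numerator is $(1-\L^az)(1-\L^{2a+1}z^2)\sum_i[\Sym^iC]\L^{ai}z^i$ by Lemma~\ref{lem:D}, and we obtain \eqref{it:all-odd}. If $\eps=0$, the series is $(1+\L^az)^{2g+1}\prod_{\nu=0}^{2a}(1-\L^\nu z)^{-1}$, and \eqref{eq:gauss} gives \eqref{it:all-even}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Here $a=g-2$. With $E=\{0,\dots,2g-3\}\setminus\{g-2,g-1\}$, we have
\[
\Phi_{g-2}(z)=\frac{1-\L^{2g-3}z^2}{\prod_{\nu\in E}(1-\L^\nu z)}=1+c_1z+c_2z^2+\cdots,
\]
where
\[
c_1=\sum_{\nu\in E}\L^\nu,\qquad c_2=\sum_{\nu,\nu'\in E,\ \nu\le\nu'}\L^{\nu+\nu'}-\L^{2g-3}.
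\]
Theorem~\ref{thm:all} gives $[F_1(X)]=[\Sym^2C]\L^{2g-4}+[C]\L^{g-2}c_1+c_2$. The first two terms are as stated. All three coefficients lie in $\Z_{\ge0}[\L]$, because $0$ and $2g-3$ belong to $E$.

To rewrite $c_2$, multiply the numerator and denominator of $\Phi_{g-2}$ by $(1-\L^{g-2}z)(1-\L^{g-1}z)$. The numerator becomes $1-(\L^{g-2}+\L^{g-1})z$ modulo $z^3$, so \eqref{eq:gauss} gives
\[
c_2=\binom{2g-1}{2}_\L-\L^{g-2}\sum_{i=0}^{2g-3}\L^i-\L^{g-1}\sum_{i=0}^{2g-3}\L^i .
\]
Split off the last three terms of the first sum and the first three terms of the second:
\begin{align*}
c_2={}&\binom{2g-1}{2}_\L-(\L^{g-2}+\L^{g+2})\binom{2g-5}{1}_\L\\
&-(\L^{g-1}+\L^g+\L^{g+1}+\L^{3g-7}+\L^{3g-6}+\L^{3g-5}).
\end{align*}
Since $\binom{2g-1}{2}_\L=(\sum_{i=0}^{2g-2}\L^i)(\sum_{i=0}^{g-2}\L^{2i})$, this is the stated constant term. It is also, term by term, the definition of $M_{g,1,0}$ in \cite[(4)]{BBF}. The same definition gives $M_{g,1,1}=\L^{g-2}\bigl(\binom{2g-2}{1}_\L-\L^{g-2}-\L^{g-1}\bigr)=\L^{g-2}c_1$ and $M_{g,1,2}=\L^{2g-4}$.
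\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Theorem~\ref{thm:all} gives
\[
[F_1(X)]=\binom{2g-2}{2}_\L+(2g+1)\sum_{i=g-2}^{3g-6}\L^i+g(2g+1)\L^{2g-4}.
\]
In $\binom{2g-2}{2}_\L=\sum_{0\le\nu\le\nu'\le2g-4}\L^{\nu+\nu'}$, the powers $\L^n$ and $\L^{4g-8-n}$ have coefficient $\lfloor n/2\rfloor+1$ for $0\le n\le2g-4$. Hence
\[
\binom{2g-2}{2}_\L=(g-1)\L^{2g-4}+(\L+1)\sum_{i=0}^{g-3}(i+1)(\L^{2i}+\L^{4g-9-2i}).
\]
Also $\sum_{i=g-2}^{3g-6}\L^i=\L^{2g-4}+(\L^{g-2}+\L^{2g-3})\sum_{i=0}^{g-3}\L^i$. The total coefficient of $\L^{2g-4}$ is $(g-1)+(2g+1)+g(2g+1)=2g(g+2)$, and the formula follows.
\end{proof}

\subsection{Consequences of Theorem~\ref{thm:all}}

\begin{cor}\label{cor:conj}
Conjecture B of \cite{BBF} and its analogue for even $N$ hold for all $0\le r\le g-2$.
\end{cor}

\begin{proof}
Belmans proved that $M_{g,r,i}$ is $\L^{ai}$ times the coefficient of $z^{r+1-i}$ in $\Phi_a(z)$, and that it lies in $\Z_{\ge0}[\L]$ \cite[Theorem A.1, Lemma A.2 and Corollary A.6]{JS26}. So for odd $N$ the conjecture follows from Theorem~\ref{thm:all}\eqref{it:all-odd}. For even $N$, the conjectured class is read off from the Betti numbers in \cite[Theorem 1.1]{CVX20}, and it is the sum in Theorem~\ref{thm:all}\eqref{it:all-even}.
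\end{proof}

\begin{cor}\label{cor:moduli}
If $N=2g+1$ with $g\ge2$, then
\[
[F_{g-2}(X)]=\L^{g-1}[\Sym^{g-1}C]+\sum_{i=0}^{g-2}(\L^i+\L^{3g-3-2i})[\Sym^iC].
\]
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:all} with $\Phi_1(z)=(1-z)^{-1}+(1-\L^3z)^{-1}-1$.
\end{proof}

In characteristic zero, $F_{g-2}(X)$ is the moduli space of stable bundles of rank $2$ on $C$ with a fixed determinant of odd degree \cite{DR}. Corollary~\ref{cor:moduli} thus shows that the error term in \cite[Theorem C]{BGM} vanishes for hyperelliptic curves of every genus.

\section{The class of the relative Fano scheme}\label{sec:relative}

We now apply the projection to a single quadratic form. In this case the linear equations are always solvable. Let $\Fl_{j,d}$ be the variety of pairs of mutually orthogonal subspaces $B\subset k^g$ and $U\subset(k^g)^\vee$ of dimensions $j$ and $d$. For $e\ge0$, put
\[
T_e(m)=\sum_{j+d=m}[\Fl_{j,d}]\,\L^{d(g-m+e)+\binom d2}\qquad(0\le m\le g),
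\]
and put $T_e(m)=0$ for other $m$. For a family $q$ of quadratic forms, let $I_m(q)$ be the total space of the family of $m$-dimensional isotropic subspaces.

\begin{lem}\label{lem:one-form}
Let $q$ be a quadratic form in $e$ variables whose coefficients are regular functions on a variety $Z$. Let $Q=\langle v,u\rangle+q(y)$, a family of forms on $k^g\oplus(k^g)^\vee\oplus k^e$. Then
\[
[I_m(Q)]=\sum_{c}[I_c(q)]\,\L^{c(g-m+c)}\,T_{e-c}(m-c),
\]
where the sum runs over $0\le c\le e$ with $0\le m-c\le g$.
\end{lem}

\begin{proof}
Let $W$ be an isotropic subspace of dimension $m$ over a $K$-point of $Z$. Put $B=W\cap K^g$ and $\overline W=W/B\subset(K^g)^\vee\oplus K^e$. Let $W'=\overline W\cap K^e$, and let $U$ be the image of $\overline W$ in $(K^g)^\vee$. Then $B$ is orthogonal to $U$, and $q$ vanishes on $W'$. Fixing the dimensions $j,d,c$ of $B,U,W'$, with $j+d+c=m$, defines a stratum of $I_m(Q)$ that maps to $\Fl_{j,d}\times I_c(q)$.

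Consider the fiber over $(B,U,W')$, and choose a complement $H$ of $W'$ in $K^e$. Then $\overline W=\{(u,\eta(u)+w):u\in U,\ w\in W'\}$ for a unique linear map $\eta\colon U\to H$, and $W$ is given by a linear map $\varphi\colon U\oplus W'\to K^g/B$. The isotropy condition is
\[
\langle\varphi(u,w),u\rangle=-q(\eta(u)+w).
\]
Both sides lie in the space of quadratic forms on $U\oplus W'$ vanishing on $W'$, which has dimension $\binom{d+1}2+dc$. The left side is linear in $\varphi$, and it takes every value in this space because $K^g/B\to U^\vee$ is surjective. So the fiber is an affine space of dimension
\[
d(e-c)+(d+c)(g-j)-\binom{d+1}2-dc=c(g-m+c)+d(g-m+e)+\binom d2 .
\]
Now apply Lemma~\ref{lem:K0} and sum over the strata.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relative}]
Write $n+2=2g+e$ with $e\in\{1,2\}$. By Tsen's theorem, every quadratic form in at least three variables over $k(S)$ is isotropic. The form defining the generic fiber is therefore the sum of $g$ hyperbolic planes and a diagonal form $q$ in $e$ variables. This decomposition extends over a dense open subset of $S$. It also exists at each of the finitely many remaining points, since the corank is at most $1$. We have thus divided $S$ into pieces to which Lemma~\ref{lem:one-form} applies.

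If $e=1$, then $I_1(q)$ is the degeneracy locus. If $e=2$, we can arrange on each piece that $q=\alpha y_1^2+\beta y_2^2$ with $\alpha$ invertible. Then $I_2(q)$ is empty, and $I_1(q)\cong\{w^2=-\alpha\beta\}$ is the restriction of $\widetilde S$. Summing over the pieces gives
\[
[F_r(\mathcal Q/S)]=\begin{cases}
[S]\,T_2(r+1)+[\widetilde S]\,\L^{g-r}T_1(r)&\text{if }e=2,\\
[S]\,T_1(r+1)+\delta\,\L^{g-r}T_0(r)&\text{if }e=1.
\end{cases}
\]
Finally, apply Lemma~\ref{lem:one-form} with $Z$ a point and $q$ nondegenerate in $0$, $1$ or $2$ variables. This gives $T_0(m)=O(m,2g)$, $T_1(m)=O(m,2g+1)$ and
\[
T_2(r+1)=O(r+1,2g+2)-2\L^{g-r}O(r,2g+1).
\]
Substituting these values completes the proof.
\end{proof}

\begin{rem}
In \cite{JS26} the case $r=g$ is stated separately, with $\OG(m,2m)\cong\OG(m-1,2m-1)$ denoting one of the two families of maximal isotropic subspaces. Since $T_e(g+1)=0$, our formulas for $r=g$ become $[\widetilde S][\OG(g+1,2g+2)]$ and $2\delta[\OG(g,2g)]$, in agreement with that statement.
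\end{rem}

\end{document}
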